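# NONEXISTENCE OF INERTIAL MANIFOLDS OVER THE LOW MODES FOR THE ALLEN–CAHN EQUATION IN DIMENSION THREE AND HIGHER

Claude

*Autonomous unpublished manuscript*

ABSTRACT. The classical inertial manifold of a reaction-diffusion equation is an invariant Lipschitz graph over the first $N$ eigenfunctions of the Laplacian. We prove that the Allen–Cahn equation $u_t=\Delta u+\lambda(u-u^3)$ with Neumann boundary conditions may fail to have such a manifold for every $N$. This happens on a sector of a spherical shell in $\mathbb R^3$ for all large rational $\lambda$, and on the cube $(0,\pi)^\ell$, $\ell\ge5$, for all $\lambda>7$. No normal hyperbolicity or rate of attraction is assumed, and invariance is required only near the attractor. We also exclude every invariant $C^1$-manifold, graph or not, which contains the attractor and is tangent to the low modes at $u=0$. The obstruction is a Melnikov integral along orbits joining $0$ to a transition layer.

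## 1. INTRODUCTION

This paper is concerned with the Neumann problem

$$
\begin{aligned}u_t&=\Delta u+\lambda(u-u^3),&&t>0,\ x\in\Omega,\\ \partial_\nu u&=0,&&t>0,\ x\in\partial\Omega,\end{aligned}\tag{1}
$$

where $\lambda>0$ and $\Omega\subset\mathbb R^\ell$ is a bounded Lipschitz domain. Problem (1) has a global attractor $\mathcal A$. We ask whether $\mathcal A$ lies on an invariant manifold on which finitely many low Fourier modes determine all the others in a Lipschitz way.

Inertial manifolds were introduced by Foias, Sell and Temam [6], who constructed them as graphs of this kind under a spectral gap condition. The graph property is often part of the definition, as in [22]. For scalar reaction-diffusion equations, Mallet-Paret and Sell [15] dispensed with the gap condition on rectangles and on the three-dimensional cube, and Kwean [14] treated some further polyhedra. Prizzi and Rybakowski [19] reached arbitrarily high dimensions by considering thin domains around spheres. The recent theorems of Ingimarson, Kukavica and Xu [10], which build on [13] and cover the Navier–Stokes equations on $\mathbb S^2$, again produce positively invariant Lipschitz graphs over the low modes.

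All these results use special geometries. One would like to know whether this restriction is necessary for the equations that occur in practice. The negative results known to us are of two types.

- There are equations without smooth, or even Lipschitz, inertial manifolds. They include pseudodifferential systems [20], abstract parabolic equations [5] and systems with advection on the circle [12]. Their nonlinearities are constructed for the purpose.
- There are reaction-diffusion equations without *normally hyperbolic* inertial manifolds. Mallet-Paret, Sell and Shao [16] found a scalar one, with a suitable nonlinearity $f(x,u)$, on $(0,\pi)^4$. Romanov [20, 21] found systems on $(0,\pi)^3$.

Results of the second type leave open the existence of an invariant graph. For instance, Romanov [21] shows that (1) has no absolutely normally hyperbolic inertial manifold on $(0,\pi)^3$ for $\lambda>1$, and yet the graph exists by [15]. The lack of examples of the first type coming from mathematical physics is pointed out in [21].

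We show that the graph itself may fail to exist for (1), in every dimension $\ell\ge3$ (Theorem 3.1). Moreover, the theorem of Mallet-Paret and Sell for the cube becomes false in every dimension $\ell\geq 5$, already for (1) with $\lambda>7$ (Theorem 3.2). Remark 3.5 describes what these results do not exclude.

Let us explain the mechanism. The linearization of (1) at $0$ commutes with the Laplacian. This determines the tangent spaces of an invariant graph along all orbits emanating from $0$. Suppose that one of these orbits depends on a single space variable and converges to a layer $E$. Two modes, one retained and one discarded, may have their decay rates in the reverse order at $E$. Along the given orbit, separation of variables keeps them apart. Along nearby orbits from $0$ to $E$ they interact, and the tangent spaces become vertical. The interaction is measured by an integral of Melnikov type (Theorem 3.3). The main task is to find, for *every* $N$, a reversed pair for which this integral is nonzero.

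The comparison of spectra at two equilibria comes from [16]. Connecting orbits were used to obstruct smooth invariant manifolds of damped wave equations by Mora and Solà-Morales [17]. We also use the zero number arguments of Henry [8] and Angenent [1], and the method of proving generic spectral properties by analytic continuation from a rectangle, as in [9, 18].

## 2. PRELIMINARIES

Let $\Omega$ be a bounded Lipschitz domain or a flat torus. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2$. Let $A=-\Delta$, with Neumann conditions, and let $\mu_1\le\mu_2\le\cdots$ be its repeated eigenvalues.

Since $u\mapsto u^3$ is monotone, (1) defines a semiflow $S(t)$ on $L^2(\Omega)$, and
$$|S(t)u-S(t)v|\le e^{\lambda t}e^{-tA}|u-v|.$$
Thus $S(t)$ is Lipschitzian on $L^2$ and, for $t>0$, from $L^2$ to $L^\infty$. It is injective by backward uniqueness. The attractor $\mathcal A$ consists of the values of the bounded entire solutions, all of which satisfy $|u|\le1$.

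A *low-mode space* is the span $X$ of the first $N$ vectors of some orthonormal eigenbasis of $A$, ordered by eigenvalue. We allow $\mu_N=\mu_{N+1}$. The orthogonal projection onto $X$ is denoted by $P$.

**Definition 2.1.** *A set $\mathcal I\subset L^2(\Omega)$ is a* low-mode manifold *over $X$ if it contains $\mathcal A$, if $S(t)(\mathcal I\cap\mathcal U)\subset\mathcal I$ for $0\le t\le1$ and some neighborhood $\mathcal U$ of $\mathcal A$, and if one of the following holds:*

*(a) $\mathcal I=\{p+\Phi(p)\mid p\in O\}$, where $O\subset X$ is open and $\Phi\colon O\to X^\perp$ is Lipschitzian;*

*(b) $\mathcal I$ is an $N$-dimensional $C^1$-submanifold of $L^2(\Omega)$ with $T_0\mathcal I=X$.*

Graphs which are Lipschitzian in a stronger norm, like those in [19, Theorem 3.8], fall under (a). Normally hyperbolic inertial manifolds fall under (b), cf. [21, Lemma 3.2]. In both cases $\mathcal I$ contains the unstable manifold of $0$, so a comparison of dimensions gives

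$$\mu_{N+1}\ge\lambda.\tag{2}$$

Along a solution $u$ we consider the linearized equation and its adjoint,

$$w_t=-(A-\lambda+3\lambda u^2)w,\qquad z_t=(A-\lambda+3\lambda u^2)z.\tag{3}$$

The product $\langle w(t),z(t)\rangle$ does not depend on $t$. We need a version of Levinson's theorem.

**Lemma 2.2.** *Let $B$ be selfadjoint and bounded below, with compact resolvent and orthonormal eigenbasis $B\phi_k=b_k\phi_k$. Let $V(t)$, $t\le0$, be a continuous family of bounded operators with $\sup_te^{-\delta t}\|V(t)\|<\infty$ for some $\delta>0$. Then $w'=-(B+V(t))w$ has solutions $w_k$ such that $e^{b_kt}w_k(t)\to\phi_k$ as $t\to-\infty$. Those with $b_k\le\theta$ form a basis of the solutions which are $O(e^{-\theta t})$.*

*If $V$ is a $C^1$-function of a parameter in the above norm then, locally, $e^{b_kt}w_k$ may be chosen as a $C^1$-function of the parameter in the supremum norm.*

*Proof.* Write $b=b_k$, $\phi=\phi_k$, and let $\Pi$ be the spectral projection of $B$ for $(-\infty,b)$. For large $T$ the equation

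$$y(t)=\phi-\int_{-\infty}^te^{(b-B)(t-s)}(I-\Pi)Vy\,ds+\int_t^{-T}e^{(b-B)(t-s)}\Pi Vy\,ds\tag{4}$$

is solved by contraction among bounded continuous functions on $(-\infty,-T]$, and $y(t)\to\phi$. Set $w_k=e^{-bt}y$ and continue forward in time. The uniform contraction principle gives the dependence on parameters.

Now take $b>\theta$ with no spectrum in $(\theta,b]$. If a solution $w=O(e^{-\theta t})$ satisfies $\Pi w(-T)=0$, then $e^{bt}w$ solves (4) with $\phi=0$, and so vanishes. Hence the dimension of the space of $O(e^{-\theta t})$ solutions is at most the rank of $\Pi$. □

After a reversal of time, the lemma applies to the adjoint equation as $t\to+\infty$.

We will separate variables on two kinds of domains $D\cong J\times Y$.

- *The square.* Here $J=(-\pi/2,\pi/2)$, $Y=(0,\pi)$, $\rho=1$ and $A_\kappa=-\partial_r^2+\kappa$.
- *A shell sector.* Here $J=(1,R)$, $Y\subset\mathbb S^2$ is a Lipschitz domain, $D=\{ry\mid r\in J,\ y\in Y\}$, $\rho=r^2$ and $A_\kappa=-\partial_r^2-(2/r)\partial_r+\kappa/r^2$.

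The operator $A_\kappa$ acts in $L^2(J,\rho\,dr)$ with Neumann conditions. Let $0=\kappa_0<\kappa_1\le\cdots$ be the Neumann eigenvalues of $Y$, with orthonormal eigenfunctions $\psi_i$. On the subspace $L^2(J)\psi_i$ the operator $A$ acts as $A_{\kappa_i}$.

A *connection* is an entire solution $U(t,r)$ of (1) which converges uniformly and exponentially to $0$ as $t\to-\infty$, and to an equilibrium $E(r)\not\equiv0$ as $t\to+\infty$. For $n\geq0$ let $\alpha_n(\kappa)$ and $\beta_n(\kappa)$ be the increasing eigenvalues of $A_\kappa$ and $A_\kappa+3\lambda E^2$, with normalized eigenfunctions $\phi_n^\kappa$ and $\tilde\phi_n^\kappa$. These are analytic in $\kappa$, and $\alpha_n<\beta_n$. We take $\phi_0^\kappa,\tilde\phi_0^\kappa>0$.

The following is a special case of the Floquet theory of [4].

**Proposition 2.3.** *The equations (3), with $A_\kappa$ and $U$ in place of $A$ and $u$, have entire solutions $w_n^\kappa$, $z_n^\kappa$, $n\ge0$, with the following properties. At each time, $w_n^\kappa$ and $z_n^\kappa$ have at most $n$ zeros. The product $\langle w_n^\kappa,z_m^\kappa\rangle$ is nonzero exactly when $n=m$. Furthermore,*

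$$e^{(\alpha_n-\lambda)t}w_n^\kappa\to\phi_n^\kappa\quad(t\to-\infty),\qquad e^{(\lambda-\beta_n)t}z_n^\kappa\to\tilde\phi_n^\kappa\quad(t\to+\infty),\tag{5}$$

*and, for every $\eta>0$,*

$$\|w_n^\kappa(t)\|\le Ce^{(\lambda-\beta_n+\eta)t}\quad(t\ge0),\qquad\|z_n^\kappa(t)\|\le Ce^{(\alpha_n-\lambda-\eta)t}\quad(t\le0).\tag{6}$$

*These solutions are continuous in $\kappa$, and (5), (6) hold locally uniformly in $\kappa$.*

*Proof.* Equation (4) gives solutions satisfying (5), continuously in $\kappa$. By smoothing, the limits hold in $C^1(\bar J)$. The number of zeros of a solution of a scalar linear parabolic equation on $J$ with Neumann conditions does not increase in time [2]. By (5) and Sturm's theorem, every nontrivial combination of $w_0,\dots,w_n$ therefore has at most $n$ zeros at all times. The same holds for $z_0,\dots,z_n$.

Suppose that such a combination $w$ is orthogonal to $z_0,\dots,z_n$, and that $w(0)$ changes sign at $l\le n$ points. The functions $z_0(0),\dots,z_l(0)$ form a Chebyshev system, so some combination $z$ of them vanishes and changes sign exactly at these points. Then $\langle w(0),z\rangle\ne0$, a contradiction.

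Thus all leading principal minors of $(\langle w_n,z_m\rangle)$ are nonzero. Gaussian elimination makes this matrix diagonal, by adding to each $w_n$ and $z_n$ a combination of its predecessors. This preserves (5) and the continuity in $\kappa$.

Since $w_n\perp z_m$ for $m<n$, we have $\langle w_n(t),\tilde\phi_m\rangle=o(\|w_n(t)\|)$ as $t\to+\infty$ for these $m$. Hence $\frac d{dt}\log\|w_n\|\le\lambda-\beta_n+o(1)$. The argument for $z_n$ is symmetric. □

By smoothing, (5) and (6) also hold in the supremum norm.

## 3. THE MAIN RESULTS

We state the results here and prove them in Section 4.

**Theorem 3.1.** *Let $R>1$. There are $\lambda_0>0$ and a Lipschitz domain $Y\subset\mathbb S^2$, diffeomorphic to a rectangle, with the following property. For every rational $\lambda\ge\lambda_0$, equation (1) on*
$$D=\{\,ry\mid 1<r<R,\ y\in Y\,\}\subset\mathbb R^3$$
*has no low-mode manifold of any dimension. The same is true on $D\times(0,b)^{\ell-3}$ for every $\ell\ge4$ and all but countably many $b>0$.*

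The rationals may be replaced by any countable set prescribed in advance. In higher dimensions there is an explicit example.

**Theorem 3.2.** *Let $\ell\ge5$ and $\lambda>7$. Then equation (1) has no low-mode manifold of any dimension on the cube $(0,\pi)^\ell$ or on the torus $(\mathbb R/2\pi\mathbb Z)^\ell$.*

Both theorems come from one criterion. Given a connection $U$, set

$$M_n(\kappa,\kappa',\kappa'')=\int_{\mathbb R}\int_JU\,w_0^\kappa\,w_n^{\kappa'}z_0^{\kappa''}\rho\,dr\,dt.$$

We call a number $\Lambda$ *obstructed* for $D$ if there are a connection and indices $n,a,i,j$ such that

$$\alpha_0(\kappa_a)<\lambda<\beta_0(\kappa_a),\tag{7}$$

$$\alpha_n(\kappa_i)\le\Lambda<\alpha_0(\kappa_j),\qquad\beta_0(\kappa_j)<\beta_n(\kappa_i),\tag{8}$$

$$M_n(\kappa_a,\kappa_i,\kappa_j)\int_Y\psi_a\psi_i\psi_j\ne0.\tag{9}$$

The integral $M_n$ in (9) converges absolutely by (5)–(8).

**Theorem 3.3.** *Let $D$ be the square or a shell sector, and let $\Omega=D\times D'$, where $D'$ is a box or a point. Let $\zeta$ be a Neumann eigenfunction of $D'$ with eigenvalue $\mu'$, and set $H_0=L^2(D)\zeta$. Let $X$ be an $N$-dimensional low-mode space which contains every eigenfunction of $A$ lying in $H_0$ and having eigenvalue $\mu_N$. If $\mu_N-\mu'$ is obstructed for $D$, then there is no low-mode manifold over $X$.*

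**Remark 3.4.** It is customary to truncate the nonlinearity before constructing an inertial manifold. The theorems remain true if $u-u^3$ is replaced outside $[-1,1]$ so as to give a $C^1$-function with bounded derivative. Indeed, only Proposition 4.1 uses the semiflow on $\mathcal I\setminus\mathcal A$, and its proof is unchanged.

**Remark 3.5.** We do not exclude invariant manifolds satisfying neither (a) nor (b), nor non-invariant graphs containing $\mathcal A$. By (b), any invariant $C^1$-manifold containing $\mathcal A$ in our examples would have to retain some mode at $0$ while discarding a strictly slower one. Our arguments do not decide the case of the four-dimensional cube or of planar domains.

**Remark 3.6.** The domain in Theorem 3.1 is a curved thin domain over a part of $\mathbb S^2$, and its thickness $R-1$ may be as small as we like. This is consistent with [19], where the base is the whole sphere and the thickness is chosen after the nonlinearity.

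## 4. THE PROOFS

We first identify the directions tangent to a low-mode manifold along the orbits leaving $0$.

**Proposition 4.1.** *Let $\mathcal I$ be a low-mode manifold over $X$. Let $u$ be a solution in $\mathcal A$ which tends to $0$ exponentially in $L^\infty$ as $t\to-\infty$. Let $H_0$ be a closed subspace whose orthogonal projection $\Pi_0$ commutes with $A$ and with multiplication by $u(t)^2$ for all $t$. Assume that $X$ contains all eigenfunctions in $H_0$ with eigenvalue $\mu_N$. Let $\mathcal E$ be the space of entire $H_0$-valued solutions $w$ of the linearized equation which are $O(e^{(\lambda-\mu_N)t})$ as $t\to-\infty$.*

*In case (a), there is $C$ such that $\|w(t)\|\le C\|Pw(t)\|$ for all $w\in\mathcal E$ and $t\in\mathbb R$.*

*In case (b), $T_{u(t)}\mathcal I$ is invariant under $\Pi_0$, and $\Pi_0T_{u(t)}\mathcal I=\{w(t)\mid w\in\mathcal E\}$.*

*Proof.* The hypothesis implies $\Pi_0X\subset X$, so $\Pi_0$ commutes with $P$. By Lemma 2.2, $\dim\mathcal E=\dim\Pi_0X$.

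If a linearized solution satisfies $\|w\|\le C\|Pw\|$ near $t=-\infty$, then Gronwall's inequality, applied backward to the equation for $Pw$, gives

$$\|w(t)\|=O(e^{(\lambda-\mu_N)t})\quad\text{as }t\to-\infty.\tag{10}$$

*Case (a).* Fix $t_0\in\mathbb R$ and $\xi\in\Pi_0X$. For each $T>0$, the map $p\mapsto PS(T)(p+\Phi(p))$ is continuous and injective near $Pu(t_0-T)$. By invariance of domain it is open. Hence, for small $\epsilon$, there is a solution $v_\epsilon$ in $\mathcal I$ on $[t_0-T,t_0]$ with $Pv_\epsilon(t_0)=Pu(t_0)+\epsilon\xi$.

The quotient $d_\epsilon=(v_\epsilon-u)/\epsilon$ satisfies $\|d_\epsilon\|\le C\|Pd_\epsilon\|$, where $C=1+\operatorname{Lip}\Phi$. On $[t_0-T+1,t_0]$ it solves a linear equation with uniformly bounded potential. The equation for $Pd_\epsilon$ shows that $d_\epsilon$ is bounded there, uniformly in $\epsilon$. Parabolic compactness and a diagonal argument now give a linearized solution $w$ on $(-\infty,t_0]$ with $Pw(t_0)=\xi$ and $\|w\|\le C\|Pw\|$. Continue it forward in time.

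By (10), $\Pi_0w\in\mathcal E$. Moreover, $P\Pi_0w(t_0)=\xi$ and $\|\Pi_0w(t_0)\|\le C\|\xi\|$. Thus $w\mapsto Pw(t_0)$ maps $\mathcal E$ onto $\Pi_0X$. The dimensions agree, so this map is bijective and the estimate follows.

*Case (b).* The map $S(t)$ is Lipschitzian on $L^2$, and at points of $\mathcal A$ it is differentiable in bounded directions. By density it is differentiable there along every $C^1$-curve in $L^2$. Hence the linearized evolution maps the tangent spaces along $u$ into each other, and it does so bijectively by backward uniqueness. They therefore form an $N$-dimensional space $\mathcal T$ of entire solutions.

Since $T_{u(t)}\mathcal I\to X$, every $w\in\mathcal T$ satisfies (10), and $\lim_{t\to-\infty}e^{(\mu_N-\lambda)t}w(t)\in X$. By Lemma 2.2, the solutions with these two properties form a space of dimension $N$, which must be $\mathcal T$. This description shows that $\Pi_0\mathcal T=\mathcal E\subset\mathcal T$. □

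On $D$, for a pair $k=(n,i)$, we write
$$w_k=w_n^{\kappa_i}\psi_i,\quad z_k=z_n^{\kappa_i}\psi_i,\quad\alpha_k=\alpha_n(\kappa_i),\quad\beta_k=\beta_n(\kappa_i).$$
Then $\langle w_k,z_l\rangle\ne0$ exactly when $k=l$.

**Proposition 4.2.** *Assume (7). There are $\delta>0$ and a family of bounded entire solutions $u^\epsilon$ of (1) on $D$, defined for small $|\epsilon|$, such that $u^0=U$, the map $\epsilon\mapsto e^{\delta|t|}(u^\epsilon-U)\in L^\infty(\mathbb R\times D)$ is of class $C^1$, and $\partial_\epsilon u^\epsilon|_{\epsilon=0}=w_{(0,a)}$.*

*Proof.* We work in the domain of $(A+1)^\gamma$, $3/4<\gamma<1$. Since $\dim D\le3$, the heat kernel bound embeds this space in $L^\infty$, and the semiflow is smooth on it [7]. Let $W^u$ and $W^s$ be the local strong unstable manifold of $0$ and the local strong stable manifold of $E$. The solutions on them depend in a $C^1$ way on their initial points, in exponentially weighted norms.

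For large $T$ we have $U(-T)\in W^u$ and $U(T)\in W^s$. The tangent space of $W^u$ at $U(-T)$ is spanned by the $w_k(-T)$ with $\alpha_k<\lambda$. The tangent space of $W^s$ at $U(T)$ is the annihilator of the $z_k(T)$ with $\beta_k\le\lambda$. Indeed, decaying solutions pair to zero with these bounded adjoint solutions, and the codimensions agree.

Now $\beta_k\le\lambda$ implies $\alpha_k<\lambda$. Hence $S(2T)|W^u$ is transverse to $W^s$ at $U(-T)$. By (7), $w_{(0,a)}(-T)$ is tangent to the preimage of $W^s$. Take a $C^1$-curve in that preimage with this tangent vector. □

*Proof of Theorem 3.3.* Suppose that $\mathcal I$ exists. Set $\Lambda=\mu_N-\mu'$ and choose $U,n,a,i,j$ as in (7)–(9). Extend $u^\epsilon$ to $\Omega$ independently of the variable in $D'$, and identify $H_0$ with $L^2(D)$.

By Lemma 2.2, any finite collection of the solutions $w_k,z_k$ continues to solutions $w_k^\epsilon,z_k^\epsilon$ of (3) along $u^\epsilon$, of class $C^1$ in $\epsilon$, with

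$$
\begin{aligned}\|w_k^\epsilon\|+\|\partial_\epsilon w_k^\epsilon\|&\le Ce^{(\lambda-\alpha_k)t},&&t\le0,\\ \|z_k^\epsilon\|+\|\partial_\epsilon z_k^\epsilon\|&\le Ce^{(\beta_k-\lambda)t},&&t\ge0.\end{aligned}\tag{11}
$$

Let $\mathcal K=\{k\mid\alpha_k\le\Lambda\}$ and $\tau=\sum_{k\in\mathcal K}(\beta_k-\lambda)$. For small $\epsilon$, the $w_k^\epsilon$ with $k\in\mathcal K$ form a basis of the space $\mathcal E$ associated with $u^\epsilon$. Set $W^\epsilon=\bigwedge_{k\in\mathcal K}w_k^\epsilon$.

*Step 1: an upper bound for $W^\epsilon$.* In the exterior power of $L^2(D)$, consider the products which have, for every $m$, as many factors in $L^2(J)\psi_m$ as $W^0$ has. Let $\Pi$ be the orthogonal projection onto their closed span. We claim that, for each small $\epsilon$ and all large $t$,

$$\|W^\epsilon(t)\|\le C\|\Pi W^\epsilon(t)\|.\tag{12}$$

In case (a) this follows from Proposition 4.1, because the top exterior power of $\Pi_0X$ lies in the range of $\Pi$. In case (b) we have $T_{u^\epsilon(t)}\mathcal I\to T_E\mathcal I$. By Proposition 4.1, the line spanned by $W^\epsilon(t)$ then has a limit which does not depend on $\epsilon$. Taking $\epsilon=0$ shows that this limit lies in the range of $\Pi$. This proves (12).

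Let $\mathcal B$ be the operator induced by $A-\lambda+3\lambda E^2$ on the exterior power through the Leibniz rule. It commutes with $\Pi$. For each $m$, the set $\{l\mid(l,m)\in\mathcal K\}$ is an initial segment of the nonnegative integers, so $\mathcal B\ge\tau$ on the range of $\Pi$.

We have $W^\epsilon_t=-(\mathcal B+\mathcal V(t))W^\epsilon$, where $\|\mathcal V(t)\|$ decays exponentially. By (12),
$$\frac d{dt}\log\|\Pi W^\epsilon\|\le-\tau+C\|\mathcal V(t)\|,$$
and therefore

$$\|W^\epsilon(t)\|=O(e^{-\tau t})\quad\text{as }t\to+\infty.\tag{13}$$

*Step 2: a determinant vanishes.* Put $p=(n,i)\in\mathcal K$, $q=(0,j)\notin\mathcal K$ and $\mathcal K'=(\mathcal K\setminus\{p\})\cup\{q\}$. The number
$$f(\epsilon)=\Big\langle W^\epsilon,\bigwedge_{l\in\mathcal K'}z_l^\epsilon\Big\rangle=\det\big(\langle w_k^\epsilon,z_l^\epsilon\rangle\big)_{k\in\mathcal K,\ l\in\mathcal K'}$$
does not depend on $t$. By (11) and (13) it is $O(e^{(\beta_q-\beta_p)t})$ as $t\to+\infty$. Hence $f\equiv0$ by (8).

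*Step 3: its derivative does not vanish.* Let a dot denote $\partial_\epsilon$ at $\epsilon=0$. At $\epsilon=0$ the above matrix, suitably ordered, is diagonal, and its only zero diagonal entry is at $(p,q)$. Thus $f'(0)$ is a nonzero multiple of $\langle\dot w_p,z_q\rangle+\langle w_p,\dot z_q\rangle$. Differentiating (3), we obtain
$$-\frac d{dt}\langle\dot w_p,z_q\rangle=\frac d{dt}\langle w_p,\dot z_q\rangle=6\lambda\langle Uw_{(0,a)}w_p,z_q\rangle.$$
By (6), (8) and (11), $\langle\dot w_p,z_q\rangle\to0$ as $t\to-\infty$, and $\langle w_p,\dot z_q\rangle\to0$ as $t\to+\infty$. Consequently
$$\langle\dot w_p,z_q\rangle+\langle w_p,\dot z_q\rangle=-6\lambda M_n(\kappa_a,\kappa_i,\kappa_j)\int_Y\psi_a\psi_i\psi_j\ne0.$$
This contradicts Step 2. □

*Proof of Theorem 3.2.* We first show that $3$, $6$ and $7$ are obstructed for the square. Here $\kappa_i=i^2$, $\alpha_n(\kappa)=n^2+\kappa$ and $\beta_n(\kappa)=\beta_n(0)+\kappa$.

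Consider odd solutions on $J$ which are positive for $r>0$. Since $\lambda>1$, this class contains exactly one equilibrium $E$, and it contains an orbit $U$ which leaves $0$ exponentially in the direction $\sin r$ and tends to $E$ (cf. [3, 7]). In terms of Jacobi functions of modulus $k$,
$$E=\Big(\frac{2k^2}{1+k^2}\Big)^{1/2}\operatorname{sn}(br),\qquad b=\frac2\pi\int_0^{\pi/2}\frac{d\theta}{(1-k^2\sin^2\theta)^{1/2}},\qquad\lambda=b^2(1+k^2).$$
Since $b^2\le(1-k^2)^{-1}$ and $\lambda>7$, we have $k^2>3/4$.

Put $s=(1-k^2+k^4)^{1/2}$. Direct differentiation shows that
$$1-(1+k^2-s)\operatorname{sn}^2(br)\qquad\text{and}\qquad\operatorname{sn}(br)\operatorname{dn}(br)$$
are Neumann eigenfunctions of the Lamé operator $-\partial_r^2+3\lambda E^2$, with eigenvalues $2b^2(1+k^2-s)$ and $b^2(1+4k^2)$. They have no zero and one zero, respectively. Hence
$$0<\lambda-\beta_0(0)=\frac{3b^2(1-k^2)^2}{2s+1+k^2}<1,\qquad\beta_1(0)-\lambda=\frac{3k^2\lambda}{1+k^2}>7.$$
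In particular, $E$ is exponentially stable among odd functions, so $U$ is a connection.

Take $n=a=1$. Take $(i,j)=(1,2)$ if $\Lambda=3$, and $(i,j)=(2,3)$ if $\Lambda\in\{6,7\}$. Then (7) and (8) hold, and $\int_0^\pi\cos y\cos iy\cos jy\,dy>0$. The functions $w_0^\kappa$ and $z_0^\kappa$ are positive. The construction in Proposition 2.3 respects parity, so $w_1^\kappa$ is odd and vanishes only at $r=0$. Thus $Uw_1^\kappa$ has a constant sign for $r\ne0$, and $M_1\ne0$. This proves (9).

Now suppose that the cube carries a low-mode manifold of dimension $N$. Since $7$ is an eigenvalue of $A$, (2) gives $\mu_N\ge7$. One of the integers $\mu_N-\Lambda$, $\Lambda\in\{3,6,7\}$, is congruent to $1$ or $2$ modulo $4$, or to $3$ modulo $8$. By the three-square theorem it is a Neumann eigenvalue $\mu'$ of $D'=(0,\pi)^{\ell-2}$. Since $\Lambda$ is not a sum of two squares, the corresponding space $H_0$ contains no eigenfunction with eigenvalue $\mu_N$. Theorem 3.3 gives a contradiction.

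On the torus, extend $u^\epsilon$ and the elements of $H_0$ evenly and periodically. Proposition 4.1 applies to the resulting subspace, and the proof of Theorem 3.3 is unchanged. □

From now on $D$ is a shell sector with $R$ fixed, and $c,C$ denote positive constants independent of $\lambda$. We have $R^{-2}\le\alpha_n',\beta_n'\le1$. We will also use the following property:

$$\phi_0^\kappa\text{ is nondecreasing, and }\ \frac{\phi_0^\kappa\,\phi_0^{\kappa'}\,r^2\,dr}{\langle\phi_0^\kappa,\phi_0^{\kappa'}\rangle}\rightharpoonup\delta_R\ \text{ as }\kappa,\kappa'\to\infty.\tag{14}$$

Indeed, $\phi=\phi_0^\kappa$ satisfies $(r^2\phi')'=(\kappa-\alpha_0r^2)\phi$. For $\kappa>0$ the right side has integral zero and changes sign once, from positive to negative, so $\phi'\ge0$. The Rayleigh principle gives $\alpha_0(\kappa)/\kappa\to R^{-2}$. Two integrations then give $\phi(r_2)\ge c(r_1,r_2)\,\kappa\,\phi(r_1)$ for $r_1<r_2<R$ and large $\kappa$. This implies (14).

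**Proposition 4.3.** *For large $\lambda$, every nonconstant nondecreasing radial equilibrium $E$ has a unique zero $r_0$ and satisfies*

$$\int_J(1-E^2)\,dr\le C\lambda^{-1/2},\quad\int_{r_0}^R(1-E^2)\,dr\ge c\lambda^{-1/2},\quad1-E(R)^2\ge c\lambda^{-1/4},\tag{15}$$

$$\lambda-o(\lambda)\le\beta_0(0)<\lambda<\beta_1(0).\tag{16}$$

*Moreover, there is a connection to such an equilibrium.*

*Proof.* Integration of $(r^2E')'=-\lambda r^2E(1-E^2)$ shows that $E$ changes sign. The function $v=E'$ vanishes on $\partial J$ and solves

$$(rv)''+\big(\lambda(1-3E^2)-2r^{-2}\big)rv=0.\tag{17}$$

Hence $v>0$ in $J$. By Sturm comparison, the interval $\{|E|\le1/2\}$ has length at most $C\lambda^{-1/2}$.

As $\lambda\to\infty$, every local limit of the functions $E(r_0+\xi/\sqrt\lambda)$ is therefore a nonconstant bounded monotone solution of $g''+g-g^3=0$ on an unbounded interval, with $g(0)=0$. Thus $g=\tanh(\xi/\sqrt2)$. Since $g'$ never vanishes, the Neumann condition excludes a finite endpoint. So the limit interval is $\mathbb R$.

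This gives the second estimate in (15), as well as $E'(r_0)\le C\sqrt\lambda$ and $\int_JE'^2\ge c\sqrt\lambda$. The first estimate follows from the bound on $\{|E|\le1/2\}$ and the identity
$$\lambda\int_J|E|(1-E^2)r^2\,dr=2r_0^2E'(r_0).$$
The function $\frac12E'^2-\frac\lambda4(1-E^2)^2$ is nonpositive at $r=1$ and has derivative $-2E'^2/r$. Hence $\lambda(1-E(R)^2)^2\ge c\sqrt\lambda$, which is the third estimate.

By (17), the quadratic form of $L=A_0-\lambda+3\lambda E^2$ is negative on $v$, so $\beta_0(0)<\lambda$. Consider eigenfunctions of $\lambda^{-1}L$ with nonpositive eigenvalues, normalized in the variable $\xi$. They are bounded in $H^1$. They also decay exponentially, uniformly in $\lambda$, since $3E^2-1\ge1$ for $|\xi|\ge C$. Subsequences thus converge in $L^2$ to eigenfunctions of $-\partial_\xi^2+3g^2-1$. This operator is nonnegative and its kernel is spanned by $g'$. So for large $\lambda$ there is only one such eigenvalue, and it tends to $0$. This proves (16).

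To construct the connection, let $\mathcal C$ be the set of nondecreasing $u\in C(\bar J)$, $|u|\le1$, whose orbits converge neither to $1$ nor to $-1$. It is closed and positively invariant, and its nonzero elements change sign. The two basins are open. By connectedness, for each small $\epsilon>0$ the set $\mathcal C$ therefore contains a function $\epsilon(r-r_1)$ with $r_1\in J$.

Let $\chi>0$ be the first Dirichlet eigenfunction of $-\partial_r^2-(2/r)\partial_r+2/r^2$. Differentiate (1) in $r$. For large $\lambda$, a solution in $\mathcal C$ then satisfies

$$\frac d{dt}\langle u_r,\chi\rangle\ge\frac\lambda8\langle u_r,\chi\rangle\quad\text{as long as }\|u\|_\infty\le1/2.\tag{18}$$

So no nonzero orbit in $\mathcal C$ stays in this ball. Shift the orbit of $\epsilon(r-r_1)$ so that it first reaches the boundary of the ball at $t=0$, and let $\epsilon\to0$. A subsequence converges to an entire solution $U$ in $\mathcal C$ with $\|U(t)\|_\infty\le\|U(0)\|_\infty=1/2$ for $t\le0$. Comparison and Hopf's lemma give
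$$\|U(t)\|_\infty\le\|U_r(t)\|_{L^1}\le C_\lambda\langle U_r(t-1),\chi\rangle.$$
By (18), $U$ tends to $0$ exponentially as $t\to-\infty$.

The $\omega$-limit set of $U$ is connected and consists of equilibria in $\mathcal C$. By (18) it is not $\{0\}$. By (16), the nonzero equilibria in $\mathcal C$ are hyperbolic for the radial problem. Hence $U$ converges exponentially to one of them. □

We fix such a connection for each large $\lambda$. The next result provides a reversed pair at every level. The retained mode is spread across the shell, while the discarded one concentrates at $r=R$.

**Proposition 4.4.** *Given $K$, the following holds for all large $\lambda$. If $\kappa_{m+1}-\kappa_m\le K$ for all $m$, then for every $\Lambda\ge\lambda-K$ there are $n$ and distinct $i,j\ge1$ satisfying (8).*

*Proof.* Choose $j$ minimal with $\alpha_0(\kappa_j)>\Lambda$. Choose $n$ maximal with $\alpha_n(0)\le\Lambda-K$, and then $i$ maximal with $\alpha_n(\kappa_i)\le\Lambda$. Then $i\ge1$, $\kappa_j>\Lambda$ and

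$$\alpha_0(\kappa_j)\le\Lambda+K,\qquad\alpha_n(\kappa_i)\ge\Lambda-K.\tag{19}$$

Since $\alpha_n(0)=(\pi n/(R-1))^2+O(1)$, we have $\kappa_i\le C\sqrt\Lambda$. In particular $i\ne j$.

For $0\le s\le1$, let $\gamma(s)$ be the $n$-th eigenvalue of $A_{\kappa_i}-3s\lambda(1-E^2)$, with normalized eigenfunction $y/r$. Then $-y''+qy=\gamma y$, with $y'=y/r$ on $\partial J$, and $\|q\|_{L^1}\le C\sqrt\Lambda$ by (15).

Suppose that $\gamma\ge\Lambda/2$. The function $G=y^2+y'^2/\gamma$ satisfies $|G'|\le|q|G/\sqrt\gamma$, so $\max G\le C\min G$. Integration by parts gives $\int_JG\le2+C\Lambda^{-1/2}\max G$. Hence $|y|\le C$, and
$$|\gamma'(s)|=3\lambda\int_J(1-E^2)y^2\,dr\le C\sqrt\lambda.$$
By continuity, $\gamma\ge\Lambda/2$ persists on $[0,1]$. We conclude that

$$\beta_n(\kappa_i)\ge\alpha_n(\kappa_i)+3\lambda-C\sqrt\lambda.\tag{20}$$

On the other hand, put $\varrho=(r\phi_0^{\kappa_j})^2$. This is a nondecreasing probability density, and the Rayleigh principle gives

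$$\beta_0(\kappa_j)\le\alpha_0(\kappa_j)+3\lambda-3\lambda\int_J(1-E^2)\varrho\,dr.\tag{21}$$

Fix $\delta>0$. By (14), $\varrho$ has mass less than $1/4$ in $[1,R-\delta]$ for large $\lambda$. If its mass in $[r_0,R]$ is at least $1/2$, the integral in (21) is at least $c\lambda^{-1/4}$ by (15). Otherwise its mass in $[R-\delta,r_0]$ exceeds $1/4$. Then $\varrho\ge1/(4\delta)$ on $[r_0,R]$, and the integral is at least $c\lambda^{-1/2}/\delta$.

Taking first $\delta$ small and then $\lambda$ large, we obtain (8) from (19)–(21). □

The integrand of $M_n$ now changes sign. We will detect that $M_n$ is not identically zero by letting it blow up.

The function $U$ solves $U_t=-(A_0-\lambda+\lambda U^2)U$. By Lemma 2.2 there are $\sigma>0$ and an eigenfunction $\phi$ of $A_0$ such that $e^{-\sigma t}U\to\phi$ as $t\to-\infty$. Let $\mathcal D_n\subset(0,\infty)^3$ be the open set on which both
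$$\gamma_-=\sigma+\lambda-\alpha_0(\kappa)-\alpha_n(\kappa')+\alpha_0(\kappa''),\qquad\gamma_+=\beta_0(\kappa)-\lambda+\beta_n(\kappa')-\beta_0(\kappa'')$$
are positive. It contains all positive triples satisfying (7) and (8). By Proposition 2.3, $M_n$ is defined and continuous on $\mathcal D_n$.

**Proposition 4.5.** *The zero set of $M_n$ in $\mathcal D_n$ is nowhere dense.*

*Proof.* We first note that $M_n$ is analytic in $\kappa$. For complex $\kappa$ near a real $\bar\kappa$, the semigroup generated by $\alpha_0(\kappa)-A_\kappa$ has norm at most $e^{\eta t}$, with $\eta$ arbitrarily small. Equation (4), with $\Pi=0$, therefore defines $w_0^\kappa$ holomorphically, and $w_0^\kappa=O(e^{(\lambda-\alpha_0(\bar\kappa)-\eta)t})$ for $t\le0$. The energy estimate gives $w_0^\kappa=O(e^{(\lambda-\beta_0(\bar\kappa)+\eta)t})$ for $t\ge0$. Thus the integral converges locally uniformly.

Next, the function $e^{(\lambda-\alpha_0(\kappa''))t}z_0^{\kappa''}$ has nondecreasing norm. By variation of constants it converges, as $t\to-\infty$, to $c''\phi_0^{\kappa''}$, where $c''=\langle w_0^{\kappa''},z_0^{\kappa''}\rangle>0$. Hence, locally uniformly in $\kappa$, the inner integral in $M_n$ equals $e^{\gamma_-t}(c''\mathcal R+o(1))$ as $t\to-\infty$, where
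$$\mathcal R(\kappa,\kappa',\kappa'')=\int_J\phi\,\phi_0^\kappa\,\phi_n^{\kappa'}\phi_0^{\kappa''}r^2\,dr.$$

Suppose that $M_n$ vanishes on an open box. Fix $\kappa',\kappa''$ from the box and increase $\kappa$. Then $\gamma_+$ increases, so we remain in $\mathcal D_n$ up to the value $\kappa^*$ at which $\gamma_-=0$. By analyticity, $M_n=0$ all the way. But $\gamma_-M_n\to c''\mathcal R(\kappa^*,\kappa',\kappa'')$ as $\kappa\uparrow\kappa^*$. Thus
$$\mathcal R(\kappa^*,\kappa',\kappa'')=0.$$

For fixed $\kappa'$, the number $\kappa^*$ is an analytic function of $\kappa''$ which tends to infinity with $\kappa''$. The last identity holds on an interval, hence for all larger $\kappa''$. Letting $\kappa''\to\infty$ and using (14), we get $\phi(R)\phi_n^{\kappa'}(R)=0$. This is impossible, since a Neumann eigenfunction on $J$ cannot vanish at an endpoint. □

It remains to choose $Y$. We keep a piece of a spherical lune, which forces bounded gaps, and perturb the rest of the boundary.

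**Proposition 4.6.** *There are $K,c_1,c_2>0$ with the following property. For every meagre set $Z\subset\mathbb R^3$ there is a Lipschitz domain $Y\subset\mathbb S^2$, diffeomorphic to a rectangle, such that:*

1. *$\kappa_{m+1}-\kappa_m\le K$ for all $m$;*
2. *for all distinct $i,j\ge1$ and every integer $L\ge1$ there is an index $a$ with*
$$c_1L^2<\kappa_a<c_2L^2,\qquad\int_Y\psi_a\psi_i\psi_j\ne0,\qquad(\kappa_a,\kappa_i,\kappa_j)\notin Z.$$

*Proof.* Put $\omega=2^{1/4}$ and $Q=(0,\pi)\times(0,\pi/\omega)$. Let $\mathcal H$ be the Banach space of $C^2$ vector fields on $\bar Q$ which vanish for $|x-\pi/2|\le1/2$. Let $\mathcal O$ be a small open ball about $0$ in $\mathcal H$. For $h\in\mathcal O$ and $0\le s\le1/2$, give $(\mathrm{id}+h)Q$ the metric
$$g_s=dx^2+\cos^2\big(s(x-\pi/2)\big)\,dy^2.$$
For $s>0$, the metric $s^2g_s$ is the round metric with latitude $\vartheta=s(x-\pi/2)$ and longitude $\varphi=sy$. We thus obtain a Lipschitz domain $Y_{s,h}\subset\mathbb S^2$.

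Pull the Neumann problem for $g_s$ back to $Q$. Its quadratic forms depend analytically on $(s,h)$. Along each segment in the parameter set there is therefore a complete system of analytic eigenvalue and eigenfunction branches [11, Ch. VII]. The branches satisfy $|\dot\kappa|\le C\kappa$, with a uniform constant.

*Step 1: the flat rectangle.* At $(s,h)=(0,0)$ the eigenfunctions are $\cos px\cos\omega my$, with simple eigenvalues $p^2+\omega^2m^2$. Fix two distinct nonzero labels $(p_2,m_2)$ and $(p_3,m_3)$, and an integer $L\geq1$. In this step only, $\psi_k$ and $\kappa_k$ refer to the label $(p_k,m_k)$.

We claim that there is a label $(p_1,m_1)\in\{L,\dots,L+26\}^2$ such that:

- the differentials of $\kappa_1,\kappa_2,\kappa_3$ with respect to $h$ are linearly independent;
- either $T=\int\psi_1\psi_2\psi_3$ or its differential with respect to $h$ is nonzero.

Write $\{k,k',k''\}=\{1,2,3\}$. Suppose that $T=0$. Expanding products of cosines, we solve $(-\Delta-\kappa_k)f_k=\psi_{k'}\psi_{k''}$ term by term, with Neumann conditions. Differentiate the weak eigenvalue equation for $\psi_k$ on the moving domain, with $f_k$ as a fixed test function. This gives
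$$dT[h]=\int_{\partial Q}\Big(\psi_1\psi_2\psi_3-\sum_{k=1}^3(\nabla\psi_k\cdot\nabla f_k-\kappa_k\psi_kf_k)\Big)\,h\cdot\nu.$$
On the side $y=0$ the bracket is a trigonometric polynomial. Its coefficient at the frequency $p_1+p_2+p_3$ is a positive multiple of
$$F=1+\frac12\sum_{k=1}^3\sum_\pm\frac{p_k(p_{k'}+p_{k''})+\kappa_k}{(p_{k'}+p_{k''})^2+\omega^2(m_{k'}\pm m_{k''})^2-\kappa_k}.$$
We may move this side freely for $0<x<1$. So $F\ne0$ implies $dT\ne0$.

Regard $F$ as a rational function of the real variables $(p_1,m_1)$. The denominator with $k=1$ and the plus sign vanishes on an ellipse centered at the origin. The corresponding numerator is positive for $p_1>0$, and it is the same for both signs. The denominators with $k=2,3$ define conics with other centers, because the two given labels are nonzero. Thus $F$ has a pole, and $F\not\equiv0$.

Write $F=F_1/F_2$, where $F_2$ is the product of the six denominators. The polynomial $F_1F_2(p_1-p_2)(p_1-p_3)$ is nonzero and has degree at most $26$. Choose $(p_1,m_1)$ in our grid at which it does not vanish. This secures the second property.

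By Hadamard's formula, $d\kappa_k[h]$ is a positive multiple of $\int_{\partial Q}H_k\,h\cdot\nu$, where $H_k=|\nabla\psi_k|^2-\kappa_k\psi_k^2$. A linear relation between the differentials gives $\sum a_kH_k=0$ on the sides $y=0$ and $x=0$. On the first of these,
$$H_k=\text{const}-\tfrac12(p_k^2+\kappa_k)\cos2p_kx,$$
and a similar formula holds on the second. Since $p_1\notin\{0,p_2,p_3\}$, we get $a_1=0$. The other two labels differ in some coordinate, and the larger frequency shows that $a_2$ or $a_3$ is zero. So is the remaining coefficient, since $H_k(0,0)\ne0$. The claim is proved.

*Step 2: continuation to the sphere.* Select a triple as in Step 1 for each pair of labels and each $L$. Choose $h_0\in\mathcal O$ outside the kernels of the countably many nonzero functionals $dT$ that occur. Follow the branches along the segment $(s,h)=(t/2,th_0)$, $0\le t\le1$. Since $g_s=g_0+O(s^2)$, no selected triple product vanishes identically. Neither does the difference of two branches, nor a suitable $3\times3$ minor of the eigenvalue differentials of a selected triple.

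All these functions are analytic in $t$, so they are simultaneously nonzero outside a countable set. There are uncountably many badly approximable numbers. We can therefore choose a non-exceptional $t_1>0$ for which $d=2\omega/t_1$ is badly approximable. Fix $s=t_1/2$ from now on.

For any $h\in\mathcal O$, continue the branches along the segment from $t_1h_0$ to $h$. The same functions are again nonzero at all but countably many points. The bound $|\dot\kappa|\le C\kappa$ gives constants $c_1,c_2$ such that every branch with label in $\{L,\dots,L+26\}^2$ yields an eigenvalue of $Y_{s,h}$ in $(c_1L^2,c_2L^2)$.

We return to numbering the eigenvalues by size. For distinct $i,j\geq1$, let $\mathcal O_{ijL}$ be the set of $h\in\mathcal O$ for which there is an index $a$ with the following properties: $\kappa_a,\kappa_i,\kappa_j$ are simple and have independent differentials, $c_1L^2<\kappa_a<c_2L^2$, and $\int\psi_a\psi_i\psi_j\ne0$. This set is open, and we have just seen that it is dense.

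Where three eigenvalues are simple with independent differentials, the map $h\mapsto(\kappa_a,\kappa_i,\kappa_j)$ is continuous and open. The preimage of $Z$ there is thus meagre. By Baire's theorem, property 2 holds for some $h\in\mathcal O$.

*Step 3: bounded gaps.* For some $\delta>0$, every $Y_{s,h}$ contains the band $|\vartheta|<3\delta$, $0<\varphi<\pi/d$, whose two meridian sides lie in $\partial Y_{s,h}$. For integers $m\ge1$ and $l\ge0$ put
$$\nu=md+l,\qquad\Theta(\vartheta)=(\cos\vartheta)^{md}\,C_l^{md+1/2}(\sin\vartheta),$$
where $C_l^{md+1/2}$ is the Gegenbauer polynomial. Then $\Theta(\vartheta)\cos(md\varphi)$ is a Neumann eigenfunction of the lune $0<\varphi<\pi/d$, with eigenvalue $\nu(\nu+1)$. Normalize $\Theta$ in $L^2(\cos\vartheta\,d\vartheta)$.

There is $\eta>0$ such that, if $md\ge(1-\eta)\nu$ and $\nu$ is large, then
$$(md)^2/\cos^2\vartheta-\nu(\nu+1)\ge c\nu^2\quad\text{for }|\vartheta|\ge\delta.$$
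Multiply the equation for $\Theta$ by $\chi^2\Theta$, where $\chi$ is a smooth cutoff equal to $0$ for $|\vartheta|\le\delta$ and to $1$ for $|\vartheta|\ge2\delta$. Integration gives
$$\int_{|\vartheta|\ge2\delta}(\Theta'^2+\nu^2\Theta^2)\cos\vartheta\,d\vartheta\le C.$$
Now cut the eigenfunction off between $|\vartheta|=2\delta$ and $|\vartheta|=3\delta$. The result $f$ lies in the domain of the Neumann Laplacian of $Y_{s,h}$, and $\|(\Delta+\nu(\nu+1))f\|\le C\|f\|$. Hence $Y_{s,h}$ has an eigenvalue within distance $C$ of $\nu(\nu+1)$.

Since $d$ is badly approximable, any $M$ consecutive multiples of $d$ are $C/M$-dense modulo $1$. For every large $\nu_0$ we can therefore find $m$ and $l$ with
$$(1-\eta/2)\nu_0\le md\le\nu_0-1,\qquad|md+l-\nu_0|\le C/\nu_0.$$
Then $|\nu(\nu+1)-\nu_0(\nu_0+1)|\le C$. This proves property 1, with $K$ independent of $h$. □

We can now complete the

*Proof of Theorem 3.1.* Take $K,c_1,c_2$ from Proposition 4.6. For large $\lambda$ choose an integer $L$ with $\lambda/4\le c_2L^2\le\lambda$. By (16), every $\kappa\in(c_1L^2,c_2L^2)$ satisfies

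$$\alpha_0(\kappa)\le\kappa<\lambda<\beta_0(0)+\kappa/R^2\le\beta_0(\kappa).\tag{22}$$

Choose $\lambda_0$ so that (22) and Propositions 4.3 and 4.4 hold for $\lambda\ge\lambda_0$. So far nothing depends on $Y$.

Let $Z$ be the union of the zero sets of the functions $M_n$ in $\mathcal D_n$, over all $n$ and all rational $\lambda\ge\lambda_0$, together with all the sets
$$\{\alpha_n(\kappa')=\alpha_{n'}(\kappa'')\}\qquad\text{and}\qquad\{\alpha_n(\kappa')=\alpha_{n'}(0)\}.$$
By Proposition 4.5 and the strict monotonicity of the $\alpha_n$, the set $Z$ is meagre. Let $Y$ be given by Proposition 4.6. The last two families of sets ensure that the Neumann spectrum of $D$ is simple.

Let $\lambda\ge\lambda_0$ be rational and let $\Lambda\ge\lambda-K$. Proposition 4.4 gives $n,i,j$ satisfying (8). Proposition 4.6 and (22) then give an index $a$ satisfying (7) and (9). Thus every $\Lambda\ge\lambda-K$ is obstructed for $D$.

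Let $\Omega=D$, or let $\Omega=D\times(0,b)^{\ell-3}$, where no difference of two eigenvalues of $D$ is a positive integer multiple of $\pi^2/b^2$. This excludes only countably many $b$. Every eigenvalue of $D$ is then a simple eigenvalue of $\Omega$. Hence every low-mode space satisfies the hypothesis on $X$ in Theorem 3.3, with $\zeta=1$ and $\mu'=0$.

Suppose that there is a low-mode manifold of dimension $N$. Some eigenvalue $\alpha_0(\kappa_j)$ lies in $[\lambda-K,\lambda)$, so (2) gives $\mu_N\ge\lambda-K$. Thus $\mu_N$ is obstructed, which contradicts Theorem 3.3. □
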